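\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rat}{rat}
\DeclareMathOperator{\poly}{poly}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\title[Pressure metric on hyperbolic components]{The large-scale geometry of the pressure metric on hyperbolic components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
He and Nie constructed a metric of Weil--Petersson type on hyperbolic components and raised the question of its completeness. We show that every hyperbolic component of rational maps contains a path of finite length which ends at a parabolic map. The same holds for polynomials outside the shift locus. On the other hand, we prove that every hyperbolic component of the Mandelbrot set has infinite diameter in the pressure metric.

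The distant points approach a parabolic parameter tangentially. We compute the limit of the Hausdorff dimension along such approaches, and bound the metric from below by changing the time that an orbit spends near the parabolic cycle. To apply this bound, we find parabolic quadratic polynomials with $q$ petals whose Julia sets have dimension less than $2q/(q+1)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Basic notation}
We write $J(f)$ for the Julia set of a rational map and $\delta(f)$ for its Hausdorff dimension. The moduli spaces of rational maps and of polynomials of degree $d\ge2$ are $\rat_d$ and $\poly_d$. The Euclidean disk with center $x$ and radius $\rho$ is $B(x,\rho)$, and $\langle x\rangle$ is the distance from $x\in\mathbb R$ to $2\pi\mathbb Z$. The letters $c,C$ stand for positive constants which may change from line to line. We abbreviate $A\le CB$ to $A\lesssim B$, and $A\lesssim B\lesssim A$ to $A\asymp B$.

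\subsection{The pressure metric}
Let $f$ belong to a hyperbolic component $\HH$. Denote by $\nu$ the equilibrium state of $-\delta\log|f'|$ and by $\chi=\int\log|f'|\,d\nu$ its Lyapunov exponent. The entropy of $\nu$ is $\delta\chi$. If a tangent vector $v$ is represented by a path $f_s$, and $j_s:J(f)\to J(f_s)$ are the natural conjugacies, then
$$
\psi=\frac{d}{ds}\Big|_{s=0}\ \delta(f_s)\log|f_s'\circ j_s|
$$
has mean zero. Its asymptotic variance defines two semi-norms:
\begin{equation}\label{eq:norms}
\|v\|_{\mathrm{HN}}^2=\Var(\psi,\nu),\qquad \|v\|_P^2=\frac{\Var(\psi,\nu)}{\delta\chi}.
\end{equation}
The first is the metric of He and Nie \cite{HN1}. The second is the \emph{pressure metric}, normalized as in \cite{M2}. It does not change when $f$ is replaced by an iterate. Since $\delta\chi\le\log d$, we have $\|v\|_{\mathrm{HN}}\lesssim\|v\|_P$.

He and Nie proved that these forms are positive definite on a large class of components. For polynomials, it includes all components other than the central one and the shift locus. They asked about completeness in Section 1.1 of the preprint version of \cite{HN1}.

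\subsection{Main results}
Our first theorem answers this question in the negative.

\begin{theorem}\label{thm:incomplete}
Let $\HH$ be a hyperbolic component of $\rat_d$, or a hyperbolic component of $\poly_d$ other than the shift locus. Then $\HH$ contains a path which converges to a parabolic map and has finite length in both semi-norms \eqref{eq:norms}. In particular, neither is a complete Riemannian metric on $\HH$.
\end{theorem}

The closure of a hyperbolic component of the Mandelbrot set is a closed disk, so one might expect its pressure completion to be compact. It is not even bounded:

\begin{theorem}\label{thm:diameter}
Every hyperbolic component of the Mandelbrot set has infinite diameter in the pressure metric.
\end{theorem}

Both theorems come from the geometry near a single parabolic parameter. Let $\omega$ be a primitive $q$-th root of unity, $q\ge2$. A holomorphic family of rational maps $f_\lambda$, defined for $\lambda$ near $\omega$, is a \emph{parabolic family} if:
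\begin{itemize}
\item $f_\lambda$ has a holomorphically moving cycle with multiplier $\lambda$, and $f_\lambda$ is hyperbolic when $|\lambda|<1$;
\item $f_\omega$ has exactly $q$ petals at each point of this cycle;
\item every critical point of $f_\omega$ lies in the Fatou set, and its orbit converges to this cycle or to an attracting cycle.
\end{itemize}
For such a family, set
$$
\delta_0=\delta(f_\omega),\qquad \beta=1+\frac1q,\qquad a(\lambda)=\frac{\log(1-|\lambda|)}{\log|\lambda-\omega|}.
$$
One always has $\beta\delta_0>1$ \cite{ADU,M1}. The quantity $a(\lambda)$ measures the order of contact with the unit circle. It tends to $1$ along the radius and to $2$ along a horocycle.

\begin{theorem}\label{thm:local}
In a parabolic family, the following hold for $|\lambda|<1$.
\begin{enumerate}
\item[$(a)$] The pressure length of the segment $\omega\cdot[1-\epsilon,1)$ is at most $\epsilon^{b-o(1)}$ as $\epsilon\to0$, where $b=\frac12\min(1,\beta\delta_0-1)>0$.
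\item[$(b)$] If $\lambda\to\omega$ and $a(\lambda)\to a\in[1,2)$, then $\delta(f_\lambda)\to\max(\delta_0,a/\beta)$.
\item[$(c)$] Suppose $\beta\delta_0<a_1<a_2<2$. If $\lambda$ is close to $\omega$ and $a_1\le a(\lambda)\le a_2$, then every tangent vector $v\in\mathbb C$ at $\lambda$ satisfies
$$
\|v\|_P\ \gtrsim\ \frac{|v|}{1-|\lambda|}\cdot\Bigl(\log\frac1{|\lambda-\omega|}\Bigr)^{-1/2}.
$$
\end{enumerate}
\end{theorem}

Part $(c)$ applies only when $\delta_0<2q/(q+1)$. The next theorem supplies such parameters.

\begin{theorem}\label{thm:small}
Let $\HH$ be a hyperbolic component of the Mandelbrot set. For odd $q$, let $f_q\in\partial\HH$ be the polynomial with multiplier $-e^{\pi i/q}$, a primitive $q$-th root of unity. There is a constant $c>0$ such that, for infinitely many $q$,
$$
\delta(f_q)\le 2-\frac{c}{\log q}<\frac{2q}{q+1}.
$$
\end{theorem}

Following \cite{M1}, we say that $\lambda\to\omega$ \emph{horocyclically} if $|\lambda-\omega|^2=o(1-|\lambda|)$. Theorems \ref{thm:local}$(b)$ and \ref{thm:small} give:

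\begin{corollary}
The boundary of every hyperbolic component of the Mandelbrot set contains infinitely many parabolic parameters at which the Hausdorff dimension is discontinuous under horocyclic convergence.
\end{corollary}

\subsection{A glimpse of infinite diameter}
Suppose $|\lambda-\omega|\asymp1/N$ and $1-|\lambda|\asymp N^{-a}$. A backward orbit which enters a neighbourhood of the cycle can circulate there for about $N^a$ steps, with derivative of size $N^{-\beta}$. These long excursions contribute $N^{a-\beta t}$ to the Poincar\'e series with exponent $t$. When $a/\beta>\delta_0$, they determine the dimension, and a typical orbit makes one of them each time its log-derivative grows by about $\log N$.

Moving $\lambda$ by a unit hyperbolic distance changes the log-derivative of a long excursion by an amount of order one, which depends on the duration of the excursion. The pressure metric is therefore at least $c/\sqrt{\log N}$ times the hyperbolic metric. This holds on a hyperbolic ball of radius $\asymp\log N$, so leaving the ball costs at least $c\sqrt{\log N}$.

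\subsection{Notes and references}\

\medskip
\noindent\textbf{Pressure metrics.} McMullen \cite{M2} defined a Weil--Petersson metric on spaces of Blaschke products. Ivrii \cite{I} proved that it is incomplete in degree two and found its radial decay, by comparing iterates with the flow of a vector field and counting repeated pre-images. We use versions of these two techniques in Sections \ref{sec:exc} and \ref{sec:count}. That metric can be transported to the main cardioid, but it is built from maps of the unit circle and differs from \eqref{eq:norms}. Bianchi and He \cite{BH} extended the construction of \cite{HN1} to families with persistent parabolic cycles. The completeness of a different metric on the shift locus is studied in \cite{HN2}. Questions about the diameter of pressure metrics on spaces of representations appear in \cite{BCS,BHMM}. For a survey, see \cite{HLP}.

\medskip
\noindent\textbf{Dimension near parabolic maps.} McMullen \cite{M1} proved that the dimension is continuous under radial convergence, and under horocyclic convergence above the threshold $2q/(q+1)$. He also gave examples of discontinuity in which the limiting rational map has dimension close to $1/2$. The derivative of the dimension along real approaches was studied in \cite{HZ,JZ}. Grouping the steps taken near a parabolic point into a single branch is the standard jump transformation, see \cite{ADU}. Theorem \ref{thm:small} relies on the theory of parabolic implosion of Douady, Lavaurs and Shishikura.

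\medskip
Our arguments leave the following open.

\begin{question}
Do the hyperbolic components of the Mandelbrot set have finite diameter for $\|\cdot\|_{\mathrm{HN}}$? Can a component of complex dimension at least two have infinite pressure diameter?
\end{question}

\section{Background in Thermodynamic Formalism}

In this section, we record two expressions for the pressure metric. The first will give upper bounds and the second lower bounds. We refer to \cite{PP} for the general theory. Let $F_\kappa$ be a holomorphic family of hyperbolic maps over a disk, with $\infty\notin J(F_\kappa)$. Write $\partial_v$ for the derivative in the real direction $v\in\mathbb C$, and put $u(\kappa)=1/\delta(F_\kappa)$.

\subsection{Harmonic majorants}
Fix a parameter $\kappa_0$ with equilibrium state $\nu$ and entropy $\delta\chi$. Define
$$
\hat u(\kappa)=\frac1{\delta\chi}\int\log|F_\kappa'\circ j_\kappa|\,d\nu .
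$$
The first assertion below is Ransford's observation \cite{R}. The second is a form of the Hessian formula of \cite{HN1}.

\begin{lemma}\label{lem:contact}
The function $\hat u$ is harmonic, and $\hat u\ge u$ with equality at $\kappa_0$. At $\kappa_0$,
$$
\partial_vu=\partial_v\hat u,\qquad u\,\|v\|_P^2=\partial_v^2\hat u-\partial_v^2u .
$$
\end{lemma}

\begin{proof}
Harmonicity holds because $j_\kappa$ is a holomorphic motion, and $\hat u\ge u$ is the variational principle. Differentiating Bowen's equation twice gives $\Var(\psi,\nu)=\delta\chi\cdot\partial_v^2(\hat u/u)$. The formula follows since $\hat u-u$ and its gradient vanish at $\kappa_0$.
\end{proof}

\subsection{Random backward orbits}
Fix $x_0\in J(F)$. To a backward orbit $\gamma=(x_0\leftarrow\dots\leftarrow x_m)$, we attach the numbers
$$
T(\gamma)=m,\qquad L(\gamma)=\log|(F^m)'(x_m)|,\qquad \Psi(\gamma)=\partial_v\bigl(\delta L(\gamma)\bigr).
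$$
Here $\gamma$ follows the holomorphic motion, so $L(\gamma)$ is harmonic in $\kappa$. The Poincar\'e series $Q(t)=\sum_\gamma e^{-tL(\gamma)}$ converges precisely when $t>\delta$. For such $t$, let $\E_t$ be the expectation for the probabilities $e^{-tL(\gamma)}/Q(t)$.

\begin{lemma}\label{lem:ensemble}
As $t\to\delta^+$,
$$
(t-\delta)\,\E_tL\to1,\qquad (t-\delta)\,\E_tT\to1/\chi,\qquad (t-\delta)\,\E_t\Psi^2\to\delta\,\|v\|_P^2 .
$$
\end{lemma}

\begin{proof}
Let $\mathcal P(t,s)$ be the pressure of $-t\log|F'|+s\psi$. By the spectral gap of the transfer operator, wherever the series converges near $(t,s,p)=(\delta,0,0)$,
$$
\sum_\gamma e^{-tL+s\Psi+pT}=\frac{C_1(t,s)}{1-e^{\mathcal P(t,s)+p}}+C_2(t,s,p),
$$
with $C_1>0$ and $C_2$ analytic near this point. At $(\delta,0)$, we have $\mathcal P=\mathcal P_s=0$, $\mathcal P_t=-\chi$ and $\mathcal P_{ss}=\Var(\psi,\nu)$. Differentiate once in $t$, once in $p$, or twice in $s$, and divide by $Q(t)$.
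\end{proof}

\section{Parabolic Families}

In this section, we reduce Theorem \ref{thm:incomplete} to Theorem \ref{thm:local}$(a)$ by proving:

\begin{theorem}\label{thm:family}
For $\HH$ as in Theorem \ref{thm:incomplete}, there is a parabolic family with $f_\lambda\in\HH$ for $|\lambda|<1$.
\end{theorem}

When discussing polynomials in this section, we do not count $\infty$ as an attracting cycle or as a critical point.

\subsection{Merging critical orbits}

\begin{lemma}\label{lem:merge}
The component $\HH$ contains a map without superattracting cycles for which any two critical points in the basin of the same cycle have the same grand orbit.
\end{lemma}

\begin{proof}
Start with a generic $f\in\HH$. Its critical points are simple, have infinite orbits and lie in distinct grand orbits. Select a critical point $c'$ in the basin of each attracting cycle. We move the remaining critical points $c$ of this basin into the grand orbit of $c'$, one at a time.

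Let $\Phi$ be a linearizing function on the basin, so that $\Phi\circ f=\alpha\Phi$ with $0<|\alpha|<1$. Push the image $[c]$ of $c$ in the quotient torus along a path which avoids the images of the other critical points. This can be done by a quasiconformal isotopy of the torus. The resulting deformation of $f$ preserves the critical relations and the values of $\Phi$ at the other critical points. By winding around the torus, we can make $|\Phi(c)|$ as large as we like, and finish with $[c]$ in a small disk $D$ around $[c']$.

Let $D'$ be the component of the pre-image of $D$ which contains $f(c)$. It is disjoint from its forward images. Since $|\Phi|$ is large on $D'$, it is also disjoint from the forward orbits of the other critical points. Choose $w\in D'$ lying over $[c']$ and a Jordan domain $B\Subset D'$ containing $w$ and $f(c)$. Let $B'$ be the component of $f^{-1}(B)$ containing $c$.

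On $B'$, replace $f$ by $\phi_s\circ f$, where $\phi_s$ is a compactly supported quasiconformal isotopy of $B$ from the identity to a map taking $f(c)$ to $w$. An orbit visits $B'$ at most once, so the modified maps preserve conformal structures of bounded dilatation. Straightening them gives a path in $\HH$. The other critical orbits are unaffected, and at the end of the path $c$ lies in the grand orbit of $c'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:family}}
Take $f$ from Lemma \ref{lem:merge}, and let $m\ge1$ be the number of its attracting cycles. The critical points attracted to them form $m$ groups, each held together by finitely many relations $f^i(c)=f^j(c')$.

Consider maps with marked critical points and $m$ marked periodic points, subject to the following conditions. The same relations hold, the last $m-1$ multipliers are those of $f$, and the first multiplier $\lambda$ is different from $1$. Let $\mathcal V$ be the connected component of this set which contains $f$. The marked periodic points are simple, so the marked cycles stay distinct and keep their periods on $\mathcal V$. Quasiconformal deformations in the first basin show that $\lambda$ is not constant near $f$.

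Every attracting cycle and every cycle of petals attracts a critical point, and hence a whole group. There are only $m$ groups. Therefore a map in $\mathcal V$ is hyperbolic if $|\lambda|<1$. If $\lambda$ is a root of unity, it has exactly one cycle of petals and all of its critical points are in the Fatou set.

\medskip
\noindent\textbf{Rational maps.} Here $\mathcal V$ is algebraic. Choose an irreducible curve in $\mathcal V$ through $f$ on which $\lambda$ is non-constant. Its normalization is a compact Riemann surface with finitely many punctures, across which $\lambda$ extends meromorphically. The component of $\{|\lambda|<1\}$ containing $f$, with the punctures removed, maps into $\HH$. Its boundary has points over every root of unity. All but finitely many of these are neither punctures nor critical points of $\lambda$, and near such a point we obtain a parabolic family.

\medskip
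\noindent\textbf{Polynomials.} We work with monic centered polynomials. To account for escaping critical points, we add two conditions to the definition of $\mathcal V$. The largest escape rate of a critical point must be less than a fixed constant, chosen larger than its value for $f$. For each critical point which escapes under $f$, the B\"ottcher coordinate of a fixed high iterate must be the same as for $f$. Then $\mathcal V$ is an analytic set, and the discussion above applies to it.

When $|\lambda|<1$ or $\lambda=-1$, none of the $m$ groups escapes, so the largest escape rate is that of $f$. Thus the fiber $\{\lambda=-1\}$ is a compact analytic subset of affine space, and so it is finite. Moreover, the quasiconformal deformations of $f$ with $\lambda\to-1$ accumulate at a point of this fiber. Near this point, $\mathcal V$ is a curve. On one of its branches, a sector of $\{|\lambda|<1\}$ contains some of these deformations, and hence lies in $\HH$. The boundary of this sector contains points where $\lambda$ is both a local coordinate and a root of unity. \qed

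\section{Excursions near a Parabolic Point}\label{sec:exc}

In this section, we describe backward orbits which stay close to the distinguished cycle of a parabolic family. Let $k$ be its period. From here until the end of Section \ref{sec:lower}, we write
$$
\lambda=\omega e^{-\kappa/q^2},\qquad F_\kappa=f_\lambda^{kq},\qquad \kappa=r+i\theta,\qquad N=1/|\kappa|,\qquad y=rN^2 .
$$
Thus $1-|\lambda|\asymp r$ and $|\lambda-\omega|\asymp1/N$. We fix a small $s_0>0$, and call $\kappa$ \emph{admissible} if $y\ge N^{s_0}$ and $N$ is sufficiently large. Note that $y\le N\le1/r$. All $o(1)$ terms are uniform over admissible $\kappa$ as $N\to\infty$.

\subsection{Comparison with a flow}
Let $g$ be the local inverse of $F_\kappa$ which fixes a point of the cycle. Removing the non-resonant terms of $f_\lambda^k$ and rescaling, we find a local coordinate $z$, holomorphic in $\kappa$, such that $g$ acts on $Z=z^{-q}$ by
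\begin{equation}\label{eq:normal}
Z\mapsto e^{-\kappa}Z+1+\mathcal E,\qquad \mathcal E=O(z^q).
\end{equation}
Consequently, $\partial_Z^j\mathcal E$ and $\partial_\kappa\partial_Z^j\mathcal E$ are $O(|Z|^{-1-j})$. Fix $R$ so large that $|\mathcal E|\le1/10$ on $D=\{|Z|>R/8\}$. We consider orbits $Z_n=Z(g^nx)$ which start in
$$
K=\{R/2\le|Z|\le2R,\ |\arg Z|\le\pi/3\},
$$
and set $\ell_n=-\log|(g^n)'(x)|$. Without the error term, \eqref{eq:normal} is the time-one map of an affine vector field, and the orbit of $0$ is
$$
W_n=\frac{1-e^{-n\kappa}}{1-e^{-\kappa}},\qquad |W_n|\asymp\min\Bigl(N,\ \frac{yn}{N}+N\langle\theta n\rangle\Bigr).
$$
If $|\theta|\le r$, then $y\asymp N$. Otherwise $|\theta|\asymp1/N$. In both cases, for $m\ge1$,
\begin{equation}\label{eq:turn}
\sum_{mN\le n<(m+1)N}|W_n|^{-p}\ \lesssim\
\begin{cases}\log N,&p=1,\\ \min(my,N)^{1-p},&p>1.\end{cases}
\end{equation}

\begin{lemma}\label{lem:orbit}
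For admissible $\kappa$, an orbit which starts in $K$ remains in $D$. If $n\le N$, then $|Z_n|\asymp n+1$ and $\ell_n=\beta\log(n+1)+O(1)$. If $n\ge N$, then $Z_n=(1+o(1))W_n$ and
\begin{equation}\label{eq:ell}
\ell_n=\beta\log|W_n|+rn+b(x,\kappa)+o(1+rn),
\end{equation}
where $b(x,\kappa)$ is bounded and independent of $n$.
\end{lemma}

\begin{proof}
As long as the orbit is in $D$,
$$
Z_n-W_n=e^{-n\kappa}Z_0+\sum_{j<n}e^{-(n-1-j)\kappa}\,\mathcal E(Z_j).
$$
During the first $10R$ steps, $\re Z_n$ increases. For $10R\le n\le N$, we have $|W_n|\ge0.6\,n$ and $|Z_n-W_n|\le2R+n/10$. This gives $|Z_n|\asymp n+1$ for $n\le N$.

Let $n\ge N$, and assume inductively that $|Z_j|\ge|W_j|/2$ for $N\le j<n$. By \eqref{eq:turn},
$$
|Z_n-W_n|\lesssim\log N\cdot\frac{\min(n,1/r)}N,\qquad\text{while}\qquad |W_n|\gtrsim y\cdot\frac{\min(n,1/r)}N .
$$
Since $\log N=o(y)$, the induction continues and $Z_n/W_n=1+o(1)$.

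Finally, $|dz/dZ|=|Z|^{-\beta}/q$ and
$$
\frac{dZ_n}{dZ_0}=e^{-n\kappa}\prod_{j<n}\bigl(1+O(|Z_j|^{-2})\bigr).
$$
The factors with $j<N$ make a bounded contribution to the logarithm. By \eqref{eq:turn}, the others contribute $O((\log N+rn)/y)$.
\end{proof}

\begin{lemma}\label{lem:sum}
Uniformly for $\beta t$ in a compact subset of $(1,2)$,
$$
\sum_{n\ge N}e^{-t\ell_n}\asymp N^{-\beta t}/r,\qquad\text{and}\qquad e^{-t\ell_n}\asymp N^{-\beta t}\quad\text{if } 1\le rn\le4 .
$$
\end{lemma}

\begin{proof}
For $rn\ge1$, we have $|W_n|\asymp N$. This gives the second claim, and shows that these terms add up to $\asymp N^{-\beta t}/r$. By \eqref{eq:turn}, the terms with $rn<1$ contribute at most $C\sum_{m\le N/y}(my)^{1-\beta t}\lesssim N^{2-\beta t}/y=N^{-\beta t}/r$.
\end{proof}

\subsection{Dependence on the parameter}

\begin{lemma}\label{lem:stolz}
In the sector $|\theta|\le r$, we have $|\partial_\kappa g^n(x)|+|\partial_\kappa\ell_n|\lesssim n+1$.
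\end{lemma}

\begin{proof}
In this sector, $|Z_n|\asymp\min(n+1,N)$ and $|dZ_n/dZ_j|\lesssim e^{-r(n-j)/2}$. The derivative $Y_n=\partial_\kappa Z_n$ satisfies $Y_0=O(1)$ and
$$
Y_{n+1}=(e^{-\kappa}+\partial_Z\mathcal E)\,Y_n+O(|Z_n|).
$$
Hence $|Y_n|\lesssim|Z_n|^2$. It follows that $|\partial_\kappa\log Z_n|\lesssim n+1$, and that each of the $n$ factors of $dZ_n/dZ_0$ has bounded logarithmic derivative in $\kappa$.
\end{proof}

\section{Counting Pre-images}\label{sec:count}

In this section, we encode backward orbits by paths in a graph which does not depend on $\kappa$, and prove Theorem \ref{thm:local}$(b)$.

Let $\Omega$ be the parabolic cycle and $V$ the complement of the closure of the post-critical set of $F_0$. The domain $V$ is connected and contains $J(F_0)\setminus\Omega$. We use the following facts about the geometrically finite map $F_0$, see \cite{M1}. Its Poincar\'e series converges at every point of $V$ when $t>\delta_0$. The number $\delta_0$ is also the supremum of the dimensions of its hyperbolic subsets. This supremum is lower semi-continuous in the map \cite[(1.3)]{S1}, so
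\begin{equation}\label{eq:lsc}
\delta(F_\kappa)\ge\delta_0-o(1).
\end{equation}

\subsection{A graph of inverse branches}
We now let $D$ denote the union of the neighbourhoods $\{|Z|>R/8\}$ of the points of $\Omega$. Increasing $R$, we arrange that all branches of $F_0^{-1}$ are defined near $\overline D$, and that the branches $h\ne g$ map $D$ outside $D$. By the flower theorem, we may also assume that $|\arg Z|<\pi/4$ on $J(F_0)\cap\{R<|Z|<\infty\}$.

The set $X=J(F_0)\setminus\{|Z|>R+2\}$ is compact in $V$. The branches of $F_0^{-1}$ contract the hyperbolic metric of $V$, and do so by a definite factor $\mu_0<1$ near $X$. Choose a small $\epsilon>0$ and finitely many points of $X$ which are $(1-\mu_0)\epsilon/2$-dense in $X$ for this metric. The \emph{vertices} of our graph are the hyperbolic disks of radius $\epsilon$ about these points. A vertex is an \emph{entrance} if its center satisfies $|Z|>R$. For small $\epsilon$, the doubled disks are embedded and the doubled entrances lie in $K$. We place $\infty$ in the Fatou set, away from $D$ and from these disks.

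The \emph{edges} leaving a vertex are the following inverse branches:
\begin{itemize}
\item at a vertex which is not an entrance, the branches of $F_\kappa^{-1}$;
\item at an entrance, the maps $h\circ g^n$ with $n\ge0$ and $h\ne g$, together with the \emph{terminal} edges $g^n$, $n\ge1$, which may only be used to end a path.
\end{itemize}
When $\kappa=0$, a non-terminal edge sends the center of its vertex into $X$ and contracts by $\mu_0$. It therefore maps the vertex compactly into some vertex, which we choose as its target. There is an $n_0$ such that the target of $h\circ g^n$ may be taken independent of $n\ge n_0$, because the images shrink to a point of $h(\Omega)\subset X$.

For admissible $\kappa$, the non-terminal edges still map into their targets, and they contract by a factor $\mu<1$. Indeed, this follows from Lemma \ref{lem:orbit} for $h\circ g^n$ with $n$ large, and from continuity for the finitely many other edges.

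Choose a repelling periodic point $x_0=x_0(\kappa)$ in one of the vertices. Finite backward orbits of $x_0$ correspond bijectively to finite paths from this vertex. More generally, $L$ is defined for a path with any starting point in any vertex, and we call $e^{-tL}$ its \emph{weight}. Contraction and Koebe's theorem give:

\begin{lemma}\label{lem:dist}
If the same path is started from two points $x,x'$ of a vertex, then the contributions of its $j$-th edge to $L$ differ by $O(\mu^j|x-x'|)$. A path with $m$ edges has $L\ge cm-C$. The constants are uniform over admissible $\kappa$.
\end{lemma}

From every vertex, some path leads to an entrance. Indeed, for $\kappa=0$, the pre-images of its center accumulate on $\Omega$, and points close to $\Omega$ can only be reached by terminal edges.

\subsection{Long edges}
Call an edge $h\circ g^n$ or $g^n$ \emph{long} if $n\ge N$. Let $M(\gamma)$ be the number of long edges in $\gamma$, and put $A(t)=\sup_{x\in K}\sum_{n\ge N}e^{-t\ell_n}$.

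\begin{lemma}\label{lem:short}
Fix $t>\delta_0$. For admissible $\kappa$ with $N$ large and all $j\ge0$,
$$
\sum_{M(\gamma)=j}e^{-tL(\gamma)}\le C\,(CA(t))^j .
$$
\end{lemma}

\begin{proof}
By cutting a path at its long edges, we reduce to the case $j=0$ with an arbitrary starting point. For $\kappa=0$, the Poincar\'e series converges. By bounded distortion, there is then an $m$ such that the paths with $m$ edges have total weight less than $1/4$, from every starting point.

Since $\beta t>1$, the edges with $n_1\le n<N$ have total weight $O(n_1^{1-\beta t})$, uniformly in $\kappa$. The finitely many other edges which are not long depend continuously on $\kappa$. Thus, for large $N$, the paths with $m$ edges, none of them long, have total weight less than $1/2$. Those with fewer than $m$ edges have bounded total weight. It remains to sum a geometric series.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}$(b)$]
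We have $r=N^{-a+o(1)}$, so $\kappa$ is admissible if $s_0<2-a$. By Lemma \ref{lem:sum}, the non-terminal long edges from any point of an entrance have total weight $N^{a-\beta t+o(1)}$ when $1<\beta t<2$, and the same is true of $A(t)$.

Suppose $t>\max(\delta_0,a/\beta)$. Since $A(t)$ decreases in $t$, we get $A(t)\to0$. By Lemma \ref{lem:short}, $Q(t)<\infty$ for large $N$, and so $\delta(F_\kappa)\le t$.

Suppose $1<\beta t<a$. Follow each non-terminal long edge by a fixed path back to an entrance. For large $N$, these loops have total weight greater than $1$ from every starting point. Concatenating them shows that $Q(t)=\infty$, and so $\delta(F_\kappa)\ge t$. Together with \eqref{eq:lsc}, this completes the proof.
\end{proof}

\section{Incompleteness}

In this section, we prove Theorem \ref{thm:local}$(a)$. Combined with Theorem \ref{thm:family}, it yields Theorem \ref{thm:incomplete}.

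\begin{lemma}\label{lem:gradient}
For any invariant probability measure, transported by the holomorphic motion, the Lyapunov exponent has gradient $O(1)$ in the sector $|\theta|\le r$.
\end{lemma}

\begin{proof}
Consider a path $\gamma$. Let $T_j$ be the number of iterates in its $j$-th edge and $w_j$ the point reached after this edge. By Lemma \ref{lem:stolz}, for non-terminal edges,
$$
|\partial_\kappa w_j|\le\mu\,|\partial_\kappa w_{j-1}|+O(T_j)
$$
in the hyperbolic metric of $V$. Summing over $j$ and using Lemmas \ref{lem:stolz} and \ref{lem:dist}, we obtain $|\partial_\kappa L(\gamma)|\lesssim T(\gamma)+1$.

For fixed $\kappa$, the map $F_\kappa$ is expanding, and every orbit segment in its Julia set is shadowed by a backward orbit of $x_0$ with boundedly many extra steps. The bound therefore passes to limits of Birkhoff averages, and hence to invariant measures.
\end{proof}

\begin{lemma}\label{lem:chi}
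For $\kappa=r>0$, the equilibrium state satisfies $1/\chi\le N^{\max(0,\,2-\beta\delta_0)+o(1)}$.
\end{lemma}

\begin{proof}
Let $\delta<t\le3$. Suppose that a given edge of a random path is $h\circ g^n$ or $g^n$ with $n\ge n_0$, and condition on everything except the value of $n$. By Lemmas \ref{lem:orbit} and \ref{lem:dist}, the conditional mean of $n$ is at most
$$
C\sum_{n\ge1} n\,\min(n,N)^{-\beta t}e^{-cn/N}\lesssim N^{\max(0,\,2-\beta t)}\log N .
$$
The expected number of edges is $O(\E_tL+C)$. Now let $t\to\delta^+$, and apply Lemma \ref{lem:ensemble} and \eqref{eq:lsc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}$(a)$]
Let $\hat u$ be the harmonic majorant based at a point $r>0$. Lemma \ref{lem:gradient} bounds its gradient by $C/\chi$ on $B(r,r/2)$. Hence, at the base point, $|\partial_ru|=|\partial_r\hat u|\lesssim1/\chi$ and $|\partial_r^2\hat u|\lesssim1/(r\chi)$. We integrate the identity in Lemma \ref{lem:contact}, using $u\ge1/2$:
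$$
\int_\epsilon^{2\epsilon}\|\partial_r\|_P^2\,dr\ \lesssim\ \int_\epsilon^{2\epsilon}\frac{dr}{r\chi}+|\partial_ru(\epsilon)|+|\partial_ru(2\epsilon)|\ \lesssim\ \sup_{[\epsilon,2\epsilon]}\frac1\chi .
$$
By the Cauchy--Schwarz inequality and Lemma \ref{lem:chi}, the pressure length of $[\epsilon,2\epsilon]$ is at most $\epsilon^{b-o(1)}$. Summing over dyadic intervals gives the result.
\end{proof}

\section{Lower Bounds for the Pressure Metric}\label{sec:lower}

In this section, we prove Theorem \ref{thm:local}$(c)$ and deduce Theorem \ref{thm:diameter}. We assume that $\beta\delta_0<a_1\le a(\lambda)\le a_2<2$. Then $rN\to0$ and $|\theta|N\to1$. We must show that
\begin{equation}\label{eq:goal}
\|v\|_P^2\gtrsim1/\log N\qquad\text{for every vector } v=re^{i\alpha}\text{ at }\kappa .
\end{equation}

By Theorem \ref{thm:local}$(b)$, applied along subsequences, $\delta=a(\lambda)/\beta+o(1)$. In particular, $\beta\delta$ stays in a compact subset of $(1,2)$, and $\delta\ge\delta_0+3\eta$ for a fixed $\eta>0$. For the same reason, the oscillation of $u$ on the disk $\Delta=B(\kappa,r/2)$ is $o(1)$. The harmonic function $\hat u-\inf_\Delta u$ is thus non-negative on $\Delta$ and $o(1)$ at the center. Harnack's inequality and Lemma \ref{lem:contact} give
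\begin{equation}\label{eq:ddelta}
\partial_v\delta=o(1).
\end{equation}

\subsection{The frequency of long edges}

\begin{lemma}\label{lem:freq}
We have $\liminf_{t\to\delta^+}(t-\delta)\,\E_tM\gtrsim1/\log N$.
\end{lemma}

\begin{proof}
Put $t_1=\delta_0+\eta$. By Lemmas \ref{lem:sum} and \ref{lem:short}, $\sum_{M(\gamma)=j}e^{-t_1L}\le N^{2(j+1)}$ for large $N$. If $t>\delta$ and a path satisfies $\eta L\ge3(M+1)\log N$, then
$$
Le^{-tL}\lesssim e^{-t_1L}e^{-\eta L}\le e^{-t_1L}N^{-3(M+1)} .
$$
Such paths therefore contribute $O(1)$ to $\E_tL$. It follows that
$$
\E_tL\le O(1)+(3/\eta)\log N\cdot\E_t(M+1),
$$
and we conclude by Lemma \ref{lem:ensemble}.
\end{proof}

\subsection{Adding half a turn}
Set
$$
I=\{n:\ 2\le rn\le3,\ \langle\theta n-\alpha\rangle\le\pi/4\},\qquad n^*=n+\lfloor\pi/|\theta|\rfloor .
$$
The set $I$ has $\asymp1/r$ elements, and $n^*\notin I$ for $n\in I$. Number the non-terminal long edges of a path $\gamma$ in order. If the $j$-th one is $h\circ g^n$ with $n\in I$, let $\gamma^j$ be the path obtained by replacing $n$ with $n^*$. This is again a path, since the target of the edge does not change.

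\begin{lemma}\label{lem:switch}
We have $|L(\gamma)-L(\gamma^j)|\le C$ and $\Psi(\gamma)-\Psi(\gamma^j)\ge c$.
\end{lemma}

\begin{proof}
The old and the new edge start at the same point, and end at points which are $o(1)$ apart. By \eqref{eq:ell} and Lemma \ref{lem:dist}, uniformly on $\Delta$,
$$
L(\gamma)-L(\gamma^j)=\Lambda_n-\Lambda_{n^*}+o(1),\qquad \Lambda_n(\kappa)=\beta\log|1-e^{-n\kappa}|+n\re\kappa .
$$
This proves the first claim. The error term is harmonic on $\Delta$, so its derivative along $v$ at the center is also $o(1)$. We compute
$$
\partial_v\Lambda_n=\re\Bigl[nv\Bigl(1+\frac\beta{e^{n\kappa}-1}\Bigr)\Bigr].
$$
Since $rn^*=rn+o(1)$ and $e^{n^*\kappa}=-e^{n\kappa}+o(1)$,
$$
\partial_v(\Lambda_n-\Lambda_{n^*})=\beta rn\cdot\re\frac{2e^{i\alpha-n\kappa}}{1-e^{-2n\kappa}}+o(1).
$$
By the definition of $I$, this is bounded below by a positive constant. The second claim now follows from $\Psi=\delta\,\partial_vL+L\,\partial_v\delta$ and \eqref{eq:ddelta}.
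\end{proof}

The next lemma adds up the fluctuations of the separate edges. Its proof is a form of the Hammersley--Chapman--Robbins inequality from statistics.

\begin{lemma}\label{lem:variance}
For $t>\delta$ close to $\delta$, we have $\E_t\Psi^2\gtrsim\E_tM-1$.
\end{lemma}

\begin{proof}
Condition on everything about the path except the values $n_1,\dots,n_m\ge N$ in its non-terminal long edges. Here $m\ge M-1$. Writing $\E$ for the conditional expectation, we will show that $\E\Psi^2\gtrsim m$.

Define $X_j$ on each pair $\gamma,\gamma^j$ by
$$
X_j(\gamma)=1,\qquad X_j(\gamma^j)=-e^{t(L(\gamma^j)-L(\gamma))},
$$
and let $X_j=0$ on all other paths. Then $|X_j|\le C$, and for any function $\Phi$ of the path,
\begin{equation}\label{eq:parts}
\E[\Phi X_j]=\E\bigl[\mathbf 1_{n_j\in I}\cdot(\Phi(\gamma)-\Phi(\gamma^j))\bigr].
\end{equation}
By Lemmas \ref{lem:sum} and \ref{lem:dist}, the event $n_j\in I$ has probability at least $c$. Lemma \ref{lem:switch} then gives $\E[\Psi X_j]\ge c$.

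Suppose $i<j$ and $n_i,n_j\in I$. In the difference $L(\gamma)-L(\gamma^j)$, the edges before the $j$-th long edge cancel. Replacing $n_i$ with $n_i^*$ moves the starting point of the remaining edges by $O(\mu^{j-i})$. By Lemma \ref{lem:dist},
$$
L(\gamma)-L(\gamma^j)-L(\gamma^i)+L((\gamma^i)^j)=O(\mu^{j-i}).
$$
Hence $X_i(\gamma)-X_i(\gamma^j)=O(\mu^{j-i})$ whenever $n_j\in I$, and \eqref{eq:parts} shows that $|\E[X_iX_j]|\lesssim\mu^{j-i}$. Thus $S=\sum X_j$ satisfies $\E S^2\lesssim m$ and $\E[\Psi S]\gtrsim m$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

Lemmas \ref{lem:ensemble}, \ref{lem:freq} and \ref{lem:variance} together prove \eqref{eq:goal}, and with it Theorem \ref{thm:local}$(c)$.

\subsection{Proof of Theorem \ref{thm:diameter}}
The multiplier identifies $\HH$ with the unit disk, and extends as a local coordinate to every boundary point other than the root \cite{DH}. As there is only one finite critical point, we obtain a parabolic family at every root of unity $\omega\ne1$. By Theorem \ref{thm:small}, which is proved in the next section, we may choose $\omega$ with $\beta\delta_0<2$.

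Fix $\beta\delta_0<a_1<a<a_2<2$, and take $\lambda$ with $|\lambda-\omega|=1/N$ and $1-|\lambda|=N^{-a}$. On the hyperbolic ball of radius $\epsilon\log N$ about $\lambda$,
$$
N^{-a-\epsilon}\lesssim1-|\lambda'|\lesssim N^{-a+\epsilon},\qquad |\lambda'-\lambda|\lesssim N^{-a+\epsilon}.
$$
Since $a>1$, for small $\epsilon$ and large $N$ the whole ball lies in the region covered by Theorem \ref{thm:local}$(c)$. Any path from $\lambda$ to the center of $\HH$ must leave the ball, so its pressure length is $\gtrsim\sqrt{\log N}$. \qed

\section{Parabolic Julia Sets of Small Dimension}

In this section, we prove Theorem \ref{thm:small}. We show that a definite part of the area of any disk of radius $\rho$ centered on $J(f_q)$ lies at distance $\gtrsim\rho/q$ from $J(f_q)$. Constants may depend on $\HH$ but not on $q$. All points under consideration lie in a fixed large disk.

\subsection{Parabolic implosion}
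Let $k$ be the period of $\HH$. We write $f=f_q$, $J=J(f)$ and $G=f^k$. As $q\to\infty$, these maps converge to the polynomial $f_\infty\in\partial\HH$ with multiplier $-1$. Near a parabolic point of $f_\infty$, the map $G^2$ has three fixed points. One is the parabolic point $\zeta_0$ of $f$, and the other two form a repelling cycle of $G$. They are at mutual distances $\asymp q^{-1/2}$.

Let $\mathcal C\subset J$ be the union of the two corresponding cycles of $f$, and put
$$
\sigma(z)=\prod_{\zeta\in\mathcal C}|z-\zeta| .
$$
The function $\sigma$ is uniformly Lipschitz and satisfies $\sigma(z)\gtrsim\dist(z,\mathcal C)/q$. Near $\zeta_0$, it is comparable to the step $|G^2(z)-z|$. Near $\mathcal C$, we have $|f'|\asymp1$ and $\sigma\circ f\asymp\sigma$.

We need the following results from the theory of parabolic implosion. See \cite[Sections 4, 5, 7 and Appendix]{S1} and \cite{S2}; the case of several petals is also presented in \cite{Ch,K}.

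\begin{theorem}[Douady, Lavaurs, Shishikura]\label{thm:implosion}
Let $\mathcal N$ be a small neighbourhood of a parabolic point of $f_\infty$. There are a smaller neighbourhood $\mathcal N'$, a number $\eta>0$ and an infinite set of odd $q$ for which the following hold.
\begin{enumerate}
\item[(i)] There are univalent maps $\varphi_q:\{|\re w|<3\}\to\mathcal N$, converging to a univalent map, with $\varphi_q(w+1)=G^2(\varphi_q(w))$.
\item[(ii)] The $G$-orbit of any point of $\mathcal N'\setminus\mathcal C$ reaches $\varphi_q(\{|\re w|\le1\})$ in at most $2q$ steps.
\item[(iii)] If $|\re w|\le1$ and $\im w>\eta$, then $G^q(\varphi_q(w))=\varphi_q(w')$, where $w'$ is the solution of $e^{2\pi iw'}=R_q^+(e^{2\pi iw})$ nearest to $w$.
\item[(iv)] If $|\re w|\le1$ and $\im w<-\eta$, then the orbit of $\varphi_q(w)$ returns in at most $2q$ steps to a point $\varphi_q(w')$ with $|\re w'|\le1$ and $e^{-2\pi iw'}=R_q^-(e^{-2\pi iw})$.
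\end{enumerate}
The orbit segments in \textup{(ii)--(iv)} stay in $\mathcal N$. The maps $R_q^\pm$ are holomorphic on $B(0,e^{-2\pi\eta})$, fix $0$, and converge to horn maps $R_\infty^\pm$ of $f_\infty$. They satisfy
$$
(R_q^+)'(0)=1,\qquad (R_\infty^+)''(0)\ne0,\qquad |(R_\infty^-)'(0)|>1 .
$$
\end{theorem}

The last two properties hold because the parabolic basin of $f_\infty$ contains only one critical point. For the first of them, see \cite[Sections 5 and 7]{S1}. The second says that the r\'esidu it\'eratif has positive real part, which is proved in \cite{BE}.

By (i) and Koebe's theorem,
\begin{equation}\label{eq:phi}
|\varphi_q'(w)|\asymp\sigma(\varphi_q(w)),\qquad|\re w|\le1 .
\end{equation}

\begin{lemma}\label{lem:transport}
If $j\le2q$ and $z,G(z),\dots,G^j(z)$ lie in a sufficiently small fixed neighbourhood of $\zeta_0$, then $\sigma(G^jz)\asymp|(G^j)'(z)|\,\sigma(z)$.
\end{lemma}

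\begin{proof}
Use the normal form of Section \ref{sec:exc} with $\omega=-1$. Put $F=G^2$ and $s(z)=F(z)-z$. Then $|F''(z)|\lesssim|z|$ and $|s(z)|\lesssim|z|^3+|z|/q$, so
$$
s(Fz)=F'(z)\,s(z)\,\bigl(1+O(|z|^4+1/q)\bigr).
$$
It suffices to bound the sum of $|z|^4=|Z|^{-2}$ along the orbit. While $|Z|\le cq$, the map $F$ is within $1/2$ of the translation $Z\mapsto Z-1$. Each stay in this region therefore contributes $O(1)$. A stay which begins outside $\{|Z|\le3cq/4\}$ and reaches $\{|Z|\le cq/2\}$ lasts $\gtrsim q$ steps, so only boundedly many stays reach the latter set. The remaining terms contribute $O(1/q)$.
\end{proof}

We take $\mathcal N$ compactly contained in the neighbourhood from this lemma.

\subsection{The critical orbit}
Let $P$ be the closure of the orbit of the critical point of $f$, including the critical point itself.

\begin{lemma}\label{lem:critical}
We have $\dist(z,P)+\dist(z,J)\gtrsim\sigma(z)$.
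\end{lemma}

\begin{proof}
Since $\sigma$ is Lipschitz, it is enough to prove that the points $p$ of the critical orbit satisfy
\begin{equation}\label{eq:deep}
\dist(p,J)\gtrsim\sigma(p).
\end{equation}
We first find another orbit with this property. Write $R_\infty^+(u)=u+bu^2+\cdots$ and put $\xi=-1/(bu)$. For a large constant $\xi_*$ and all large $q$, the map $R_q^+$ is within $1/2$ of $\xi\mapsto\xi+1$ on the half-plane $\{\re\xi>\xi_*\}$. Let $\Pi\subset\{|\re w|<1\}$ be a lift of this half-plane under $u=e^{2\pi iw}$. By (iii), $\varphi_q(\Pi)$ is invariant under $G^q$. It therefore lies in a periodic Fatou component $U$.

Let $x_0\in U$ correspond to $\xi=2\xi_*$, and let $x_m=G^{qm}(x_0)$. The coordinate $\xi_m$ of $x_m$ satisfies $\re\xi_m\ge2\xi_*+m/2$ and $|\arg\xi_m|\le\pi/4$. Thus $\Pi$ contains a disk of definite radius about $\varphi_q^{-1}(x_m)$, and \eqref{eq:phi} shows that $x_m$ satisfies \eqref{eq:deep}. By Lemma \ref{lem:transport} and induction on $j\le q$, we have $|(G^j)'|\asymp\sigma(G^jx_m)/\sigma(x_m)$ throughout $B(x_m,c\sigma(x_m))$, for small $c$. The image of this disk then contains a disk of radius $\asymp\sigma(G^jx_m)$ about $G^jx_m$. Hence \eqref{eq:deep} holds on the whole $f$-orbit of $x_0$.

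Next, we locate the critical point of $G^q:U\to U$. By the Schwarz lemma, $d_U(x_m,x_{m+1})\lesssim1/(m+1)$ in the hyperbolic metric. Also $d_U(x_0,x_1)\gtrsim1$, since $|x_1-x_0|\gtrsim1$ and $U\subset B(0,2)$. As the return map of a parabolic basin with one simple critical point, $G^q|_U$ is conformally conjugate to $\tau\mapsto\tau-1/\tau$ on the upper half-plane \cite{DH,S1}.

Let $\tau_m$ correspond to $x_m$. The steps are bounded, so $d_U(x_m,x_{m+1})\asymp1/(|\tau_m|\im\tau_m)$. In particular, $|\tau_0|\im\tau_0\asymp1$. If $|\tau_0|$ is large, then $|\tau_m|\asymp|\tau_0|$ and $\im\tau_m\asymp\im\tau_0$ for $m\le|\tau_0|^2/10$, which contradicts the decay of the steps. Hence $\tau_0$ lies in a fixed compact subset of the half-plane, within a bounded distance of the critical point $i$.

By the Schwarz lemma, each point of the critical orbit of $f$ is within a bounded hyperbolic distance of a point of the orbit of $x_0$, in a simply connected Fatou component. The distances from two such points to $J$ are comparable, and so are their distances to any point of $\mathcal C$. This proves \eqref{eq:deep}.
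\end{proof}

\subsection{Holes in the Julia set}
We say that $z$ has a \emph{hole at scale} $\rho$ if $B(z,C\rho)$ contains a disk of radius $\rho/C$ which is disjoint from $J$. The constant $C$ will be increased a bounded number of times.

\begin{lemma}\label{lem:pullback}
Suppose $x'=f^n(x)\in J\setminus\mathcal C$ has a hole at scale $\sigma(x')$. Then $x$ has a hole at scale $\sigma(x')/|(f^n)'(x)|$.
\end{lemma}

\begin{proof}
There is a path of length $\lesssim\sigma(x')$, on which $\sigma\gtrsim\sigma(x')$, that joins $x'$ to a point at distance $\gtrsim\sigma(x')$ from $J$. Indeed, if $x'$ is within a small fixed distance of $\mathcal C$, then $\sigma(x')$ is much smaller than $\dist(x',\mathcal C)$, and we take the segment to the center of the hole. Otherwise $\sigma(x')\asymp1$, and we take a path to $\{|z|=3\}$ which keeps a definite distance from $\mathcal C$.

Stop the path when its distance to $J$ first equals $c\sigma(x')$, where $c$ is small. By Lemma \ref{lem:critical}, the stopped path stays at distance $\gtrsim\sigma(x')$ from $P$. The branch of $f^{-n}$ taking $x'$ to $x$ can therefore be continued along a chain of boundedly many disks of radius $\asymp\sigma(x')$, the last of which misses $J$. The claim follows from Koebe's theorem.
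\end{proof}

\begin{lemma}\label{lem:holes}
Every $z\notin\mathcal C$ has a hole at scale $\sigma(z)$.
\end{lemma}

\begin{proof}
This is clear if $\dist(z,J)\ge c\sigma(z)$. Passing to a nearest point of $J$, we may therefore assume that $z\in J$. It is also clear if $\sigma(z)\asymp1$, so we may assume that $z$ is close to $\mathcal C$. By (ii) and Lemmas \ref{lem:transport} and \ref{lem:pullback}, we are reduced to $z=\varphi_q(w)$ with $|\re w|\le1$.

Fix a large $\eta'>\eta$. The set $\Pi$ contains a vertical half-strip of definite width. If $\im w\ge-\eta'$, then \eqref{eq:phi} and Koebe's theorem show that $\varphi_q(\Pi)$ provides the hole.

If $\im w<-\eta'$, we apply (iv) repeatedly. The maps $R_q^-$ are uniformly repelling near $0$, so we arrive at a first point $w'$ with $\im w'\ge-\eta'$. Their linearizing coordinates converge, which gives $|dw'/dw|\asymp1$. By \eqref{eq:phi}, the iterate taking $z$ to $\varphi_q(w')$ has derivative $\asymp\sigma(\varphi_q(w'))/\sigma(z)$. We conclude by Lemma \ref{lem:pullback}.
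\end{proof}

\begin{lemma}\label{lem:area}
Let $x\notin\mathcal C$ be a repelling periodic point and $0<\rho\le1$. Then $B(x,C\rho)$ contains a set of area $\gtrsim\rho^2$ at distance $\gtrsim\rho/q$ from $J$.
\end{lemma}

\begin{proof}
Suppose first that $\sigma(x)\le\rho$. Then $\sigma\lesssim\rho$ on $B(x,\rho)$, and $\sigma\gtrsim\rho/q$ on at least half of its area. Apply Vitali's covering lemma to the disks $B(z,C\sigma(z))$ centered in this half. The middle parts of the holes in the selected disks form the required set.

If $\sigma(x)>\rho$, put $x_n=f^n(x)$ and $\rho_n=\rho\,|(f^n)'(x)|$. Let $n\ge1$ be the first index with $\sigma(x_n)\le\rho_n$. Since $\rho_{n-1}<\sigma(x_{n-1})$, we have $\rho_n\lesssim1$, and Lemma \ref{lem:critical} shows that $B(x_{n-1},c\rho_{n-1})$ misses $P$. A quadratic polynomial is univalent on any disk which misses its critical point. Therefore the branch of $f^{-n}$ taking $x_n$ to $x$ is univalent on $B(x_n,c\rho_n/4)$.

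Let $A$ be a large constant. If $\rho_n\le A\sigma(x_n)$, then $x$ has a hole at scale $\rho$ by Lemmas \ref{lem:pullback} and \ref{lem:holes}, and we are done. Otherwise, apply the first case to $x_n$ and the radius $\rho_n/A$. For large $A$, the resulting set lies in $B(x_n,c\rho_n/8)$, and we pull it back using Koebe's theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thm:small}}
Let $\mathcal A(\rho)$ be the area of the $\rho$-neighbourhood of $J$. Choose a maximal family of disjoint disks $B(x,C\rho)$ centered at repelling periodic points outside $\mathcal C$. Since these points are dense in $J$, the family has $\gtrsim\mathcal A(C\rho)/\rho^2$ members. By Lemma \ref{lem:area},
$$
\mathcal A(c\rho/q)\le(1-c)\,\mathcal A(C\rho),\qquad0<\rho\le1 .
$$
Iterating this inequality shows that the upper box dimension of $J$ is at most $2-c'/\log q$, with $c'>0$ independent of $q$. For large $q$, this is less than $2q/(q+1)$. \qed

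\end{document}
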